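\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\pen}{P_e^{(n)}}

\title{On a Single-Layer Proof of the\\
Composite-Coding Inner Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof of the composite-coding inner bound for index coding is given.
Each message is assigned a random fraction, and the sender broadcasts the
first $n$ binary digits of the sum of these fractions modulo one. Earlier
proofs use two layers of random coding and two decoding steps. This one uses
one layer, one decoding step, and one union bound, and it needs no other
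coding theorem. A small modification attains the whole bound with zero error
by a code that is specified by one fraction per message.
\end{abstract}

\section{Introduction}

In the \emph{index coding} problem, a sender holds $N$ independent messages
and broadcasts $n$ bits $X^n$ without noise to $N$ receivers. Message $M_j$
is uniform on $\{1,\ldots,\lceil 2^{nR_j}\rceil\}$, where $R_j\ge0$.
Receiver $j\in[1:N]$ wants $M_j$ and already has the messages $M_{\Ac_j}$,
where $\Ac_j\subseteq[1:N]\setminus\{j\}$. An instance is written as the
list $(j|\Ac_j)$, $j\in[1:N]$.

A code consists of an encoder $x^n(m_1,\ldots,m_N)$ and decoders
$\hat m_j(x^n,m_{\Ac_j})$, $j\in[1:N]$. Let $\pen$ be the probability that
some receiver outputs a wrong message. The rates $(R_1,\ldots,R_N)$ are
\emph{achievable} if $\pen\to0$ along some sequence of codes, and the
closure of the set of such rates is the \emph{capacity region}.

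The problem goes back to Birk and Kol~\cite{BK}; see~\cite{AK} for a
survey. Arbabjolfaei, Bandemer, Kim, \c{S}a\c{s}o\u{g}lu, and
Wang~\cite{ABKSW} introduced \emph{composite coding}, which gives an inner
bound on the capacity region of every instance, and found by computer that
this bound is tight for $N\le5$. Their scheme has two random layers, as do
the later treatments in~\cite{AK,LSAK,WTP}. The simplifications
in~\cite{LSAK18} concern the cost of evaluating the bound.

We prove the same bound with one layer, by adding fractions and rounding the
sum. The underlying observation is due to Natarajan, Hong, and
Viterbo~\cite{NHV}: in a modulo sum of lattice codewords built from the
Chinese remainder theorem, side information increases the distance between
the remaining candidates. They used it, also with an outer code for each
message~\cite{NHV15}, against Gaussian noise when all receivers want all
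messages. We use it against rounding error, and we let the denominators of
different messages share factors, so that unwanted messages align in a
subgroup. This is an arithmetic form of interference alignment~\cite{MCJ}.
Rounding plays the role that an MDS code plays in the local coloring scheme
of Shanmugam, Dimakis, and Langberg~\cite{SDL}.

The next section states the bound and reviews its known proofs.
Section~\ref{sec:round} illustrates rounding on a small instance.
Section~\ref{sec:sum} contains the entire proof, and Section~\ref{sec:mult}
gives the zero-error version.

\section{Composite Coding}\label{sec:cc}

The following is the main result of~\cite[Theorem~2]{ABKSW}, with the
intersection and union of rate regions written out.

\smallskip
\begin{theorem}[Composite-coding inner bound]\label{thm:cc}
Let $S_\Jc\ge0$ be given for each nonempty $\Jc\subseteq[1:N]$. Suppose
that for every $j\in[1:N]$,
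\begin{equation}\label{eq:link}
\sum_{\Jc:\,\Jc\not\subseteq\Ac_j}S_\Jc\le1,
\end{equation}
and there is a set $\Kc_j\subseteq[1:N]$ containing $j$ such that
\begin{equation}\label{eq:rate}
R(\Lc):=\sum_{i\in\Lc}R_i\;<\;
S_j(\Lc):=\sum_{\substack{\Jc\subseteq\Kc_j\cup\Ac_j\\
\Jc\cap\Lc\ne\emptyset}}S_\Jc
\end{equation}
for all nonempty $\Lc\subseteq\Kc_j\setminus\Ac_j$. Then
$(R_1,\ldots,R_N)$ is achievable for the problem $(j|\Ac_j)$, $j\in[1:N]$.
\end{theorem}
\smallskip

In~\cite{ABKSW}, each subtuple $M_\Jc$ is mapped at random to a composite
index of rate $S_\Jc$, and the tuple of these indices is mapped at random to
$X^n$. A receiver undoes the two maps in turn. Condition~\eqref{eq:link}
comes from the analysis of ``flat coding,'' and~\eqref{eq:rate} from that of
``dual index coding,'' a case of Han's multiple access channel~\cite{Han}.
Each step can also be analyzed directly by its own union bound, as
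in~\cite{LSAK}.

The closest earlier proof is that of Wan, Tuninetti, and
Piantanida~\cite[Corollary~1]{WTP}, who derive Theorem~\ref{thm:cc} from a
larger inner bound. As we do below, they draw a separate codebook for each
message and combine the codewords linearly. They then bin the combinations
at random and decode in two steps, by a Slepian--Wolf argument followed by a
multiple access argument.

\section{Rounding}\label{sec:round}

Two multiples of $1/Q$ in $[0,1)$ that share their first $n$ binary digits
are equal whenever $Q\le2^n$. The same holds for any two numbers in $[0,1)$
whose \emph{difference} is a multiple of $1/Q$. Since side information
removes terms from a difference, $n$ digits of a sum can be enough for every
receiver even when the sum takes more than $2^n$ values.

\smallskip
\begin{example}
Take the problem $(1|2),(2|3),(3|1)$ with $m_1\in[1:2]$, $m_2\in[1:3]$, and
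$m_3\in[1:5]$. The number
\[
y=\Bigl(\frac{m_1}{2}+\frac{m_2}{3}+\frac{m_3}{5}\Bigr)\bmod1
\]
takes 30 values and determines all three messages; up to scaling, it is the
constellation of~\cite[Example~1]{NHV}. The candidates for $y$ at receivers
1, 2, and 3 differ by multiples of $1/10$, $1/6$, and $1/15$, respectively.
Four binary digits of $y$ therefore serve all three receivers.
\end{example}

\section{Sum Coding}\label{sec:sum}

We now prove Theorem~\ref{thm:cc}. Assign a distinct prime $p_\Jc$ to each
nonempty $\Jc\subseteq[1:N]$, and let $c=\prod_\Jc p_\Jc$, which does not
depend on $n$. Let $q_\Jc$ be the largest of $1,p_\Jc,p_\Jc^2,\ldots$ that
is at most $2^{nS_\Jc}$, so that $q_\Jc>2^{nS_\Jc}/p_\Jc$. For
$\Lc\subseteq[1:N]$, put
\[
Q_\Lc=\prod_{\Jc:\,\Jc\cap\Lc\ne\emptyset}q_\Jc,
\]
and let $G_\Lc$ be the group of the $Q_\Lc$ multiples of $1/Q_\Lc$ modulo
one. Write $Q_i$ and $G_i$ when $\Lc=\{i\}$. Since $Q_\Lc$ is the least
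common multiple of the $Q_i$, $i\in\Lc$, we have
$G_\Lc=\sum_{i\in\Lc}G_i$.

\smallskip
\emph{The code.} For each $i$ and each value $m_i$, draw $u_i(m_i)$
uniformly and independently from $G_i$. Given $m=(m_1,\ldots,m_N)$, the
sender broadcasts the $n$-bit integer $\lfloor2^ny(m)\rfloor$, where
\[
y(m)=\bigl(u_1(m_1)+\cdots+u_N(m_N)\bigr)\bmod1\in[0,1).
\]
Receiver $j$ takes any tuple $m'$ consistent with the broadcast and with its
side information, and outputs $m'_j$.

\smallskip
\emph{The error event.} Fix $m$ and suppose that receiver $j$ errs. The
differences $\delta_i=u_i(m_i)-u_i(m'_i)\in G_i$ vanish for $i\in\Ac_j$, so
$y(m)-y(m')$ is an integer multiple of $1/Q_{\Ac_j^c}$. This spacing is at
least $2^{-n}$ by~\eqref{eq:link}, while $|y(m)-y(m')|<2^{-n}$. Hence
$y(m)=y(m')$, that is, $\sum_i\delta_i=0$ modulo one. Let
\[
\Lc=\{i\in\Kc_j: m'_i\ne m_i\},\qquad \Ic=(\Kc_j\cup\Ac_j)^c.
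\]
Then $j\in\Lc\subseteq\Kc_j\setminus\Ac_j$, and $\delta_i=0$ outside the
disjoint sets $\Lc$ and $\Ic$. Therefore
\begin{equation}\label{eq:event}
\sum_{i\in\Lc}\delta_i\in G_\Ic.
\end{equation}
This condition involves $m'$ only through $\Lc$ and $m'_\Lc$.

\smallskip
\emph{The union bound.} Fix $\Lc$ and $m'_\Lc$ with $m'_i\ne m_i$ for all
$i\in\Lc$. The $\delta_i$, $i\in\Lc$, are independent and uniform on their
groups. Addition is a homomorphism from $\prod_{i\in\Lc}G_i$ onto $G_\Lc$,
so their sum is uniform on $G_\Lc$. Thus~\eqref{eq:event} has probability
\begin{equation}\label{eq:prob}
\frac{\gcd(Q_\Lc,Q_\Ic)}{Q_\Lc}
=\prod_{\substack{\Jc\cap\Lc\ne\emptyset\\ \Jc\cap\Ic=\emptyset}}
\frac1{q_\Jc}\le c\,2^{-nS_j(\Lc)}.
\end{equation}
There are at most $2^{nR(\Lc)}$ choices of $m'_\Lc$. Averaged over the
codebooks, $\pen$ is therefore at most
\begin{equation}\label{eq:union}
c\sum_{j=1}^N\;\sum_{\Lc:\,j\in\Lc\subseteq\Kc_j\setminus\Ac_j}
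2^{-n(S_j(\Lc)-R(\Lc))},
\end{equation}
which tends to zero by~\eqref{eq:rate}. For each $n$, some choice of
codebooks does as well as the average. This proves Theorem~\ref{thm:cc}.
\hfill$\blacksquare$

\smallskip
The bound~\eqref{eq:union} is the counterpart of the dual index coding step
in the two-layer proof. The rest of that proof is gone: there is no codebook
over tuples of composite indices, no decoding step to recover them, and no
error event for that step. Nor is there any need to back off from equality
in~\eqref{eq:link}. The single deduction $y(m)=y(m')$ replaces all of this.
In addition, the $2^N-1$ random maps on subtuples of messages are replaced
by $N$ lists of fractions. Composite indices can still be read off as the
numerators in the partial fraction expansion of $y(m)$, but neither the code
nor its analysis refers to them.

\smallskip
\begin{example}
For the problem $(1|4),(2|3,4),(3|1,2),(4|2,3)$
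of~\cite[Example~2]{ABKSW}, take $S_{\{1,4\}}=s$ and $S_{[1:4]}=1-s$, with
the other $S_\Jc$ equal to zero. Put $a=q_{\{1,4\}}$ and $b=q_{[1:4]}$.
Messages 1 and 4 use the denominator $ab$, and messages 2 and 3 use $b$.

At receiver 1, take $\Kc_1=\{1\}$. Both interfering codewords are multiples
of $1/b$, so a wrong value of $m_1$ satisfies~\eqref{eq:event} with
probability $1/a$, however many values $m_2$ and $m_3$ take. Thus $R_1<s$
suffices. With $\Kc_2=\{1,2\}$, $\Kc_3=\{3,4\}$, and $\Kc_4=\{1,4\}$, the
other receivers need only $R_2,R_3<1-s$ and
$R_1+R_2,\,R_3+R_4,\,R_1+R_4<1$. A suitable $s$ exists whenever
\begin{align*}
R_1+R_2&<1,& R_1+R_3&<1,\\
R_1+R_4&<1,& R_3+R_4&<1,
\end{align*}
and the closure of this set is the capacity region found in~\cite{ABKSW}.
\end{example}

\section{Multiplicative Coding}\label{sec:mult}

The $N$ lists can in turn be replaced by $N$ numbers. Choose
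$\alpha_i\in G_i$, set $u_i(m_i)=m_i\alpha_i$, and broadcast
\begin{equation}\label{eq:mult}
\bigl\lfloor2^n\bigl((m_1\alpha_1+\cdots+m_N\alpha_N)\bmod1\bigr)
\bigr\rfloor.
\end{equation}
This is a multiplicative hash~\cite[Sec.~6.4]{Knuth} of the message tuple.
Errors now depend only on differences of messages, so they can be ruled out
for all tuples at once.

\smallskip
\begin{proposition}\label{prop:zero}
Under the hypotheses of Theorem~\ref{thm:cc}, for all large $n$ there are
fractions $\alpha_1,\ldots,\alpha_N$ with denominators at most $2^n$ such
that~\eqref{eq:mult} and $m_{\Ac_j}$ determine $m_j$ for every $j$ and every
message tuple $m$.
\end{proposition}
\smallskip

\begin{IEEEproof}
Since $i\notin\Ac_i$, we have $Q_i\le Q_{\Ac_i^c}\le2^n$. The derivation
of~\eqref{eq:event} used only $u_i(m_i)\in G_i$. So an error at receiver
$j$, for any $m$, implies
\begin{equation}\label{eq:event2}
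\sum_{i\in\Lc}d_i\alpha_i\in G_\Ic
\end{equation}
for some $\Lc$ with $j\in\Lc\subseteq\Kc_j\setminus\Ac_j$ and some integers
$d_i$ with $0<|d_i|<2^{nR_i}$.

Draw each $\alpha_i$ uniformly and independently from $G_i$. Then
$d_i\alpha_i$ takes any given value with probability at most
$\gcd(d_i,Q_i)/Q_i$. Comparing with the uniform case~\eqref{eq:prob}, we see
that~\eqref{eq:event2} has probability at most
\[
c\,2^{-nS_j(\Lc)}\prod_{i\in\Lc}\gcd(d_i,Q_i).
\]
If $\tau_i$ is the number of divisors of $Q_i$, then
\[
\sum_{0<|d|<2^{nR_i}}\gcd(d,Q_i)
\le\sum_{g\mid Q_i}g\cdot\frac{2\cdot2^{nR_i}}{g}=2\tau_i2^{nR_i}.
\]
Hence the probability that~\eqref{eq:event2} holds for some $j$, $\Lc$, and
$(d_i)$ is at most $\prod_{i=1}^N(2\tau_i)$ times~\eqref{eq:union}. Each
$Q_i$ has at most $2^{N-1}$ distinct prime factors, each with exponent at
most $n$, so $\tau_i\le(n+1)^{2^{N-1}}$. This is polynomial in $n$,
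while~\eqref{eq:union} decays exponentially. The probability is thus less
than one for all large $n$.
\end{IEEEproof}

\smallskip
That requiring zero error does not shrink the capacity region was shown by
Langberg and Effros~\cite{LE}. What Proposition~\ref{prop:zero} adds is the
form of the code, which is described by $O(nN)$ bits. We make no claim about
the complexity of decoding it.

\section{Concluding Remarks}

The composite-coding inner bound can be reached by adding $N$ random
fractions and rounding. Its two conditions then have an arithmetic meaning.
Condition~\eqref{eq:link} says that the fractions unknown to a receiver have
a common denominator of at most $2^n$. Condition~\eqref{eq:rate} says that
the messages in $\Lc$ have exponentially fewer values than there are cosets
of $G_\Ic$ in $G_{\Lc\cup\Ic}$.

The bound is not tight in general; see~\cite[Example~1]{WTP} for an instance
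with six messages. The proof given here uses only subgroups of the circle,
and it is natural to ask how much more the same argument yields with
subgroups of a higher-dimensional torus. It also relies on a single sender
who forms the whole sum, so it does not directly cover the distributed
setting of~\cite{LSAK}.

\end{document}
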